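\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\newcounter{res}[section]
\numberwithin{res}{section}
\newtheorem{thm}[res]{Theorem}
\newtheorem{lem}[res]{Lemma}
\newtheorem{prop}[res]{Proposition}
\newtheorem{cor}[res]{Corollary}
\newtheorem*{klem}{Key lemma}
\theoremstyle{definition}
\newtheorem{dfn}[res]{Definition}
\newtheorem{req}[res]{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ci}{\mathcal C}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\begin{document}
\title[Hardness for Khovanov-Kuperberg algebras]{The indecomposable projective modules of the Khovanov-Kuperberg algebras are hard to compute}
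\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classes of the indecomposable projective modules over the Khovanov-Kuperberg algebras form the dual canonical basis of $sl_3$-invariants. We prove that computing the coordinates of this basis is $\#\mathrm P$-hard, and that deciding whether a coordinate is non-zero is $\mathrm{NP}$-hard. The same follows for decomposition numbers of degenerate cyclotomic Hecke algebras of level three, and for composition multiplicities of parabolic Verma modules with three blocks.
\end{abstract}
\maketitle

\section{Introduction}

For $sl_2$, the dual canonical basis of the invariants of a tensor power is given by crossingless matchings \cite{FK}. Each of its coordinates is $0$ or a power of $q$, and can be read off a picture. This is the starting point for the explicit description of parabolic category $\mathcal O$ with two blocks and of cyclotomic Hecke algebras of level two \cite{BS}; the Kazhdan-Lusztig polynomials of Grassmannians go back to Lascoux and Sch\"utzenberger \cite{LS}. In 1996, Kuperberg \cite{Kup} introduced the non-elliptic webs, which replace matchings for $sl_3$. Khovanov and Kuperberg \cite{KK} found that they are not always dual canonical. Mackaay, Pan and Tubbenhauer \cite{MPT} identified the dual canonical vectors with the indecomposable projective modules over the algebras $K^\epsilon$ built from webs and foams. Robert \cite{Rob13} proved that the modules of superficial webs are indecomposable, and pointed out the problem of describing all the indecomposable projective modules explicitly. He later characterized the webs whose modules are indecomposable \cite{Rob15}. Recently, Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTVa,GLTVb} showed that $sl_3$-webs produce exponentially large $\mu$-coefficients and torsion primes. Large values, however, are no obstacle to an efficient description: their exponentially large $\mu$-coefficients obey a simple recursion.

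In this paper we show that no efficient description of these modules exists, unless $\mathrm P=\mathrm{NP}$. Computing the coordinates of their classes is $\#\mathrm P$-hard, and it is $\mathrm{NP}$-hard even to decide which coordinates are non-zero (theorem~\ref{thm:main}). These coordinates are parabolic Kazhdan-Lusztig polynomials and decomposition numbers, so the passage from two blocks to three, or from level two to level three, is a passage from an easy problem to an intractable one (corollary~\ref{cor:main}).

The difficulty is to get hold of any complicated dual canonical vector. The webs we use contain large hexagonal regions, their modules are in general far from indecomposable, and we do not decompose them. Instead we choose one coordinate at which all the unwanted summands vanish together. This coordinate then counts the configurations of an arbitrary planar network of superficial webs. We build one network which computes a value of the Tutte polynomial, and another one which tests the satisfiability of a Boolean formula.

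\section{A brief review of the indecomposable projective modules}

\subsection{Webs and flows}

We use the conventions of \cite{Rob13}. For a sequence of signs $\epsilon$ of length $l(\epsilon)$, an \emph{$\epsilon$-web} is an oriented trivalent graph in the upper half-plane, all of whose vertices are sinks or sources, with ends on the real line oriented according to $\epsilon$. The edges reaching the boundary are its \emph{legs}. A \emph{web-tangle} $t$ has ends both at the top and at the bottom. We write $tw$ for the web obtained by placing $w$ on top of $t$, and $\bar t$ for the mirror image of $t$ with reversed orientations.

Put $[2]=q+q^{-1}$ and $[3]=q^2+1+q^{-2}$. The module $S^\epsilon$ is spanned over $\ZZ[q,q^{-1}]$ by the $\epsilon$-webs, modulo Kuperberg's relations: a circle is $[3]$, a digon is $[2]$ times a strand, and a square is the sum of its two smoothings. It is free on the \emph{non-elliptic} webs, those without circles, digons and squares \cite{Kup}. A closed web $w$ evaluates to a Laurent polynomial $\kup w$ which is \emph{symmetric}, that is, invariant under $q\mapsto q^{-1}$. A web is \emph{superficial} if each of its bounded faces is adjacent to the unbounded component of its complement in the plane.

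\begin{prop}[Robert, {\cite[Key lemma]{Rob13}}]\label{prop:robert}
If $u$ is a superficial non-elliptic $\epsilon$-web, then $q^{l(\epsilon)}\kup{\bar uu}\in1+q\ZZ[q]$.
\end{prop}

\begin{dfn}[Khovanov-Kuperberg, \cite{KK}]
A \emph{flow} on a web or web-tangle is a set of edges containing exactly two of the three edges at each vertex, together with a direction on each of its components, called \emph{flow lines}. These directions are unrelated to the orientation of the web. A boundary point has \emph{state} $1$ if a flow line runs upwards there, $-1$ if a flow line runs downwards, and $0$ otherwise.
\end{dfn}

Let $V^\epsilon$ be the free $\ZZ[q,q^{-1}]$-module with basis $e_J$, indexed by the states $J\in\{1,0,-1\}^{l(\epsilon)}$. By \cite[Sections 3 and 4]{KK}, where our $q$ is called $v^{-1}$, each web-tangle $t$ defines a linear map $[t]$ from its top to its bottom. This assignment respects isotopy, composition, juxtaposition and Kuperberg's relations, and it embeds $S^\epsilon$ in $V^\epsilon$. An entry of $[t]$ is a sum of powers of $q$, one for each flow with the given states. In particular it lies in $\NN[q,q^{-1}]$. For either orientation, an arc with both ends at the bottom is the vector
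\begin{equation}\label{eq:arc}
e_{1,-1}+q\,e_{0,0}+q^2e_{-1,1}.
\end{equation}
The \emph{fork}, a vertex with one end at the top and two at the bottom, is the map
\begin{equation}\label{eq:fork}
e_{j+k}\longmapsto e_{j,k}+q\,e_{k,j}\qquad(j>k).
\end{equation}
Their mirror images are the transposed maps multiplied by $q^{-2}$ and $q^{-1}$ respectively. Consequently, if $t$ has $a$ ends at the top and $b$ at the bottom, then
\begin{equation}\label{eq:gram}
[t]^{\mathsf T}[t]=q^{b-a}\,[\bar tt].
\end{equation}

\subsection{The modules $Q_w$ and their coordinates}

Let $\lambda_1,\lambda_2,\lambda_3$ be the weights of the vector representation of $sl_3$, in decreasing order. The states $1,0,-1$ have weights $\lambda_1,\lambda_2,\lambda_3$ at a positive point and $-\lambda_3,-\lambda_2,-\lambda_1$ at a negative point. A state $J$ is \emph{dominant} if the partial sums of its weights are dominant and their total sum is zero. Khovanov and Kuperberg give a bijection $w\mapsto J_w$ from the non-elliptic $\epsilon$-webs to the dominant states; $J_w$ is obtained from $w$ in polynomial time, by means of minimal cut paths. We order the non-elliptic webs by the lexicographic order of the $J_w$.

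\begin{thm}[Lusztig \cite{Lus}, Khovanov-Kuperberg \cite{KK}; see also \cite{Tub}]\label{thm:basis}
The module $S^\epsilon$ has a unique basis $(b_w)$, indexed by the non-elliptic $\epsilon$-webs, such that:
\begin{enumerate}[(a)]
\item $b_w-w$ is a combination of smaller non-elliptic webs with symmetric coefficients;
\item all the coordinates of $b_w-e_{J_w}$ in $V^\epsilon$ lie in $q\ZZ[q]$.
\end{enumerate}
It is the dual canonical basis of the space of invariants.
\end{thm}

Let $K^\epsilon$ be the Khovanov-Kuperberg algebra over a field of characteristic zero, and let $P_w$ be the graded projective module attached to a non-elliptic web $w$, with its grading centered. By \cite[Theorem 5.31]{MPT}, the split Grothendieck group of graded projective $K^\epsilon$-modules is identified with $S^\epsilon$ by $[P_w]=w$, and the indecomposable projective modules are, up to shifts, modules $Q_w$ with $[Q_w]=b_w$. Thus $Q_w$ is the one summand of $P_w$ which does not occur for any smaller web.

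\begin{dfn}
The polynomials $d_{w,J}\in\ZZ[q]$ are the coordinates of the class of $Q_w$:
\[
[Q_w]=b_w=\sum_J d_{w,J}\,e_J .
\]
\end{dfn}

Suppose that $\epsilon$ consists of $3k$ positive signs. The states of weight zero are then the cosets of $\mathfrak S_k\times\mathfrak S_k\times\mathfrak S_k$ in $\mathfrak S_{3k}$, and the $d_{w,J}$ are the parabolic Kazhdan-Lusztig polynomials of the antispherical module, denoted by $n_{x,y}$ in \cite{Soe}; see \cite{FKK,Bru}. The integer $d_{w,J}(1)$ is the multiplicity of a simple module in a parabolic Verma module of $gl_{3k}$, for the Levi subalgebra $gl_k\oplus gl_k\oplus gl_k$. It is also the multiplicity of a simple module in a Specht module over a degenerate cyclotomic Hecke algebra of level three in characteristic zero \cite{BK,MPT}. In each case the two labels are simple rewritings of the words $J_w$ and $J$.

\begin{req}
In general $d_{w,J}(1)$ is not the number of flows on $w$ with state $J$. Take for $w$ a hexagon surrounded by six hexagons. Then $b_w=w-w_0$, where $w_0$ consists of six arcs \cite{KK}. There are four flows on $w$ with state $0$ everywhere and one on $w_0$, so the corresponding coordinate of $b_w$ has the value $3$ at $q=1$.
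\end{req}

We call an element of $S^\epsilon$ \emph{symmetric} if its coefficients on the non-elliptic webs are symmetric. Since Kuperberg's relations have symmetric coefficients, web-tangles send symmetric elements to symmetric elements. We will use the following standard test, as in \cite{KK,GLTVa}.

\begin{lem}\label{lem:test}
Let $x\in S^\epsilon$ be symmetric, with all its coordinates in $\ZZ[q]$. Then $x=\sum_wn_wb_w$ for some integers $n_w$, and $x\equiv\sum_wn_we_{J_w}$ modulo $q$.
\end{lem}
\begin{proof}
Write $x=\sum_wn_wb_w$. The $n_w$ are symmetric by theorem~\ref{thm:basis}(a). Let $q^{-m}$ be the lowest power of $q$ occurring in one of them, say in $n_w$. By (b), it also occurs in the coordinate of $x$ at $J_w$. Hence $m=0$ and all the $n_w$ are integers. The congruence follows from (b).
\end{proof}

\section{A hardness result}

This section is devoted to the following theorem. The input is a non-elliptic web $w$, given as a plane graph, and a state $J$.

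\begin{thm}\label{thm:main}
\begin{enumerate}[(1)]
\item Computing $d_{w,J}(1)$ is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\item Deciding whether $d_{w,J}\neq0$ is $\mathrm{NP}$-hard under polynomial-time many-one reductions.
\end{enumerate}
Both statements remain true when all the signs of $\epsilon$ are positive, and when $w$ is given by the word $J_w$.
\end{thm}

By the identifications recalled above, this gives:

\begin{cor}\label{cor:main}
For each of the following families, computing the value is $\#\mathrm P$-hard and deciding whether it is non-zero is $\mathrm{NP}$-hard:
\begin{itemize}
\item the antispherical Kazhdan-Lusztig polynomials for $\mathfrak S_k\times\mathfrak S_k\times\mathfrak S_k\subset\mathfrak S_{3k}$;
\item the composition multiplicities of the parabolic Verma modules of $gl_{3k}$ with Levi subalgebra $gl_k\oplus gl_k\oplus gl_k$;
\item the decomposition numbers of the degenerate cyclotomic Hecke algebras of level three in characteristic zero.
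\end{itemize}
\end{cor}

\begin{req}
Unless $\mathrm P=\mathrm{NP}$, one cannot approximate $d_{w,J}(1)$ within any multiplicative factor in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no criterion under which the vanishing of $d_{w,J}$ always has a short certificate, such as a violated inequality from an efficiently recognizable list. The theorem does not exclude a positive rule whose evaluation takes exponential time. We make no claim about the $\mu$-coefficients, or about the spherical Kazhdan-Lusztig polynomials, which are the stalks on two-step flag varieties.
\end{req}

\subsection{Circuits}

We consider four kinds of web-tangles. Each of them acts at one place of the boundary and consists of vertical strands elsewhere (see figure~\ref{fig:moves}).
\begin{itemize}
\item An \emph{insertion} creates a superficial non-elliptic web $u$, all of whose legs go down, between two consecutive points or at one end.
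\item A \emph{fork} turns a point of sign $s$ into two points of sign $-s$.
\item A \emph{handle} joins two consecutive points of opposite signs by a path with six vertices, each of which has a leg going down.
\item The web-tangle $H$ joins two consecutive strands by a rung. It turns the signs $(s,-s)$ into $(-s,s)$.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (0,0.5) rectangle (1.4,1); \node at (0.7,0.75) {$u$};
\draw (0.15,0.5)--(0.15,0); \draw (1.25,0.5)--(1.25,0);
\node at (0.73,0.22) {$\cdots$}; \node at (0.7,-0.45) {insertion};
\end{scope}
\begin{scope}[xshift=3.3cm]
\draw (0,1)--(0,0.5)--(-0.4,0); \draw (0,0.5)--(0.4,0);
\node at (0,-0.45) {fork};
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw[rounded corners] (0,1)--(0,0.5)--(3.5,0.5)--(3.5,1);
\foreach \x in {0.5,1,1.5,2,2.5,3} {\draw (\x,0.5)--(\x,0);}
\node at (1.75,-0.45) {handle};
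\end{scope}
\begin{scope}[xshift=10.2cm]
\draw (0,0)--(0,1); \draw (0.8,0)--(0.8,1); \draw (0,0.5)--(0.8,0.5);
\node at (0.4,-0.45) {$H$};
\end{scope}
\end{tikzpicture}
\caption{The four kinds of web-tangles, without orientations.}
\label{fig:moves}
\end{figure}

Multiplying a fork by a mirror fork shows that $[H]$ is given by
\begin{equation}\label{eq:H}
\begin{aligned}
e_{j,k}&\mapsto e_{k,j}\quad\text{if }j+k\neq0,&\qquad
e_{1,-1}&\mapsto q^{-1}e_{1,-1}+e_{0,0},\\
e_{0,0}&\mapsto e_{1,-1}+e_{-1,1},&
e_{-1,1}&\mapsto e_{0,0}+q\,e_{-1,1}.
\end{aligned}
\end{equation}

\begin{klem}
Let $w$ be a non-elliptic web.
\begin{enumerate}[(1)]
\item If $t$ is an insertion, a fork or a handle, then $tw$ is non-elliptic and $b_{tw}=t\,b_w$.
\item If $Hw$ is non-elliptic, then $b_{Hw}-Hb_w$ is a combination of webs in which the two lower ends of $H$ are joined by an arc. In particular, $b_{Hw}$ and $Hb_w$ have the same coordinate at every state whose entries $j,k$ at these two points satisfy $j+k\neq0$.
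\end{enumerate}
\end{klem}

The proof is given in section~\ref{sec:proof}. The error term in (2) can be very complicated. We will arrange never to look at a state which sees it.

\begin{dfn}
A \emph{circuit} $\Ci$ is a diagram in the upper half-plane made of disjoint discs, called \emph{boxes}, each containing a superficial non-elliptic web, and of disjoint arcs outside the boxes, called \emph{wires}. Every leg of a box is continued by a wire. A wire joins two legs, regardless of their orientations, or joins a leg to the real line; in the second case it comes with a prescribed direction. A \emph{configuration} consists of a direction on every wire, agreeing with the prescribed ones, and of a flow in every box which uses all the legs and continues these directions. We denote the number of configurations by $Z(\Ci)$.
\end{dfn}

\begin{prop}\label{prop:simulation}
From a circuit $\Ci$ one can construct in polynomial time a non-elliptic web $w$ and a state $J$ such that $d_{w,J}$ is equal to the coordinate of $w$ itself at $J$, and
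\[
d_{w,J}(1)=Z(\Ci).
\]
In particular $d_{w,J}\neq0$ if and only if $Z(\Ci)\neq0$.
\end{prop}
\begin{proof}
Draw $\Ci$ on a grid of polynomial size, with all the legs leaving their boxes downwards, and regard each local maximum of a wire as a box containing a single arc. Sweeping from top to bottom, we obtain $\Ci$ in polynomially many steps of two types: the creation of a box, and the junction of two adjacent strands. Let $Z_i(I)$ be the number of configurations of the part of $\Ci$ built after $i$ steps, where $I$ is a word in $\pm1$ giving the directions of the strands which leave this part. Creating a box $u$ multiplies $Z_i$ by the number of flows on $u$ with the given directions. For a junction we have
\begin{equation}\label{eq:junction}
Z_{i+1}(I',I'')=Z_i(I',1,-1,I'')+Z_i(I',-1,1,I'').
\end{equation}

We build a web, starting from the empty one. Each of its boundary points is declared \emph{live} or \emph{idle}, and the live points correspond, in order, to the strands. A state is \emph{regular} if it is $\pm1$ at the live points and $0$ at the idle ones. We maintain the following property after $i$ steps.
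\begin{itemize}
\item[$(*)$] The web $w$ is non-elliptic. At every regular state, $b_w$ and $w$ have the same coordinate, and its value at $q=1$ is $Z_i(I)$, where $I$ is the restriction of the state to the live points.
\end{itemize}
We use four moves.
\begin{enumerate}[(a)]
\item Insert a box, and declare all its ends live.
\item Apply a handle to two adjacent live points of opposite signs, and declare the six new points idle.
\item Apply a fork to a live point, and declare the two new points idle and live, from left to right. This changes the sign of the live point.
\item Apply $H$ to a live point followed by an idle point of the opposite sign, and declare the two new points idle and live, from left to right. The live point thus passes the idle one, and both keep their signs.
\end{enumerate}
For each of these web-tangles $t$ and any vector $x$, the regular coordinates of $tx$ are determined by the regular coordinates of $x$. For (a) this is clear, and at $q=1$ the rule is that for the creation of a box. A flow on a handle which avoids the six legs runs along the whole path, in one of two directions, so (b) gives the rule~\eqref{eq:junction} at $q=1$. By~\eqref{eq:fork} and~\eqref{eq:H}, the lower state $(0,j)$ with $j=\pm1$ comes only from the upper state $j$ in (c), and only from $(j,0)$ in (d). These two moves therefore leave the regular coordinates unchanged at $q=1$.

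By the key lemma, the regular coordinates of $b_{tw}$ and $t\,b_w$ agree; for (d) this holds because $0+j\neq0$. Hence (a) and (b) perform the two types of steps, while (c) and (d) preserve $(*)$, provided that (d) creates no digon or square.

At the end of each step, all the idle points will be to the left of all the live ones. A creation is performed by (a). For a junction, we apply (c) to the left point if the two signs agree, and then we apply (b). This produces a block of at most seven idle points. We now pass the live points lying to the left of the block through it, one after the other, starting with the nearest. A \emph{passage} begins with two moves (c). Then, as long as the right neighbour of the live point is idle, we apply (d) if their signs are opposite and (c) if they agree. The idle points created on the way become part of the block.

Let us check that (d) creates no digon or square. Every idle point is joined by its leg to a vertex, and each vertex carries at most one idle leg. Let $x$ be the vertex carrying the live leg just before a move (d). It was created by the previous move, so the two points are not joined by an arc, and no digon appears. A square can appear only if a neighbour of $x$ carries the idle leg immediately to the right. If the previous move was (d), the neighbours of $x$ are the other vertex of that $H$, whose idle leg is on the left, and a vertex which has just lost its idle leg. If the previous move was (c), then $x$ has a single neighbour among the vertices. Thanks to the two initial moves, this neighbour was created during the present passage, so it has no idle leg on the right. Thus no square appears.

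It remains to bound the size. Call a \emph{run} a maximal sequence of consecutive points of the block with the same sign. A passage uses at most three moves (c) before the first run, and exactly one between two consecutive runs. The latter creates an idle point with the sign of the run just passed, so it creates no new run. A passage through a block with $r$ runs therefore adds at most $3$ runs and at most $r+2$ points. After $n$ passages the block has $O(n)$ runs and $O(n^2)$ points. So a junction in the presence of $n$ strands costs $O(n^3)$ moves, and the whole construction takes polynomial time.

Finally, let $J$ be the regular state given by the prescribed directions. The first two assertions follow from $(*)$. The last one follows because the coordinates of a web lie in $\NN[q,q^{-1}]$.
\end{proof}

\subsection{The Tutte polynomial}

For a connected graph $G=(\mathcal V,\mathcal E)$ and $A\subset\mathcal E$, let $k(A)$ be the number of components of $(\mathcal V,A)$. The Tutte polynomial is
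\[
T_G(X,Y)=\sum_{A\subset\mathcal E}(X-1)^{k(A)-1}(Y-1)^{k(A)+|A|-|\mathcal V|}.
\]
The next construction is the classical loop model on the medial graph \cite{BKW}, with a hexagon at each of its vertices.

\begin{prop}\label{prop:tutte}
From a connected plane graph $G$ with at least one edge, one can construct in polynomial time a non-elliptic web $w$ such that
\[
d_{w,(0,\dots,0)}(1)=2^{|\mathcal V|}\,T_G(2,5).
\]
\end{prop}
\begin{proof}
Consider the box containing a hexagon with legs $1,\dots,6$, and join the legs $5$ and $6$ by a short wire. If a flow uses all the legs, the unused edges form one of the two perfect matchings of the hexagon. For one of them, the flow lines and the short wire join $1$ to $2$ and $3$ to $4$, and form one closed curve in addition. For the other one, they join $2$ to $3$ and $4$ to $1$, with no closed curve.

Thicken $G$ into a surface made of discs and bands. Put such a box in the middle of each band, with the four remaining legs joined by wires along the boundary of the surface. Place it so that the first pairing follows the two sides of the band and the second one cuts the band. This defines a circuit $\Ci$ which does not meet the real line.

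A configuration consists of the set $A$ of edges where the first pairing is used, together with a direction on each of the resulting closed curves. These curves are the $|A|$ additional ones and the boundary components of the thickening of $(\mathcal V,A)$. By Euler's formula, there are $2k(A)+|A|-|\mathcal V|$ boundary components. Hence
\[
Z(\Ci)=\sum_{A\subset\mathcal E}2^{2k(A)+2|A|-|\mathcal V|}=2^{|\mathcal V|}\,T_G(2,5).
\]
We conclude with proposition~\ref{prop:simulation}. At the end of its construction there are no live points, so $J=(0,\dots,0)$.
\end{proof}

\subsection{Satisfiability}

In a configuration of a circuit, the wires and the flow lines form disjoint directed curves, which are closed or end on the real line. There is therefore a \emph{height function} $h$ on their complement, locally constant and unique up to a constant, which is greater by $\frac12$ on the left of each curve than on its right. In particular, each region cut out by the wires and the boxes has a height, and these heights determine the directions of the wires.

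\begin{dfn}
The \emph{gate} is the following piece of circuit (see figure~\ref{fig:gate}). Its box contains two octagons with a common edge $aa'$. The other vertices are $p_1,\dots,p_6$ on one side and $p'_1,\dots,p'_6$ on the other, numbered from $a$ to $a'$, and each has a leg. This web is superficial and non-elliptic. Two short wires join the leg of $p_1$ to that of $p_1'$, and the leg of $p_6$ to that of $p_6'$. The eight remaining legs separate eight regions, named in cyclic order
\[
r,\ x_1,\ x,\ x_2,\ r',\ y_2,\ y,\ y_1,
\]
where $r$ lies between the legs of $p_2'$ and $p_2$. We call $r,x,r',y$ the \emph{ports}.
\end{dfn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0.6)--(0,-0.6);
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\draw (0,0.6)--(0.7,1.2)--(1.5,1)--(2,0.4)--(2,-0.4)--(1.5,-1)--(0.7,-1.2)--(0,-0.6);
\draw (1.5,1)--(2.1,1.9); \draw (2,0.4)--(3.2,0.8);
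\draw (1.5,-1)--(2.1,-1.9); \draw (2,-0.4)--(3.2,-0.8);
\end{scope}}
\draw (-0.7,1.2) .. controls (-0.7,1.9) and (0.7,1.9) .. (0.7,1.2);
\draw (-0.7,-1.2) .. controls (-0.7,-1.9) and (0.7,-1.9) .. (0.7,-1.2);
\node at (0,0.95) {\scriptsize $a$}; \node at (0,-0.95) {\scriptsize $a'$};
\node at (-0.75,0.85) {\scriptsize $p_1$}; \node at (-0.75,-0.85) {\scriptsize $p_6$};
\node at (0.75,0.85) {\scriptsize $p_1'$}; \node at (0.75,-0.85) {\scriptsize $p_6'$};
\node at (0,2.1) {$r$}; \node at (0,-2.1) {$r'$};
\node at (-2.8,0) {$x$}; \node at (2.8,0) {$y$};
\node at (-2.4,1.2) {$x_1$}; \node at (-2.4,-1.2) {$x_2$};
\node at (2.4,1.2) {$y_1$}; \node at (2.4,-1.2) {$y_2$};
\end{tikzpicture}
\caption{The gate and the eight regions around it.}
\label{fig:gate}
\end{figure}

\begin{lem}\label{lem:gate}
In every configuration, the heights around a gate satisfy
\begin{equation}\label{eq:gate}
h(r)=h(r')\in\{h(x),h(y)\}.
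\end{equation}
Conversely, suppose that the eight regions are given heights which satisfy~\eqref{eq:gate}, such that consecutive ones differ by $\frac12$, $h(x_1)=h(x_2)$ and $h(y_1)=h(y_2)$. Then these heights come from a configuration of the gate.
\end{lem}
\begin{proof}
The unused edges form a perfect matching of the two octagons. There are three of these, according to whether $a$ is matched with $a'$, $p_1$ or $p_1'$. The flow lines and the short wires then join the eight remaining legs as follows.
\begin{itemize}
\item In the first case they join $p_2p_3$, $p_4p_5$, $p_2'p_3'$ and $p_4'p_5'$, and they form two closed curves. All four ports are connected to each other.
\item In the second case they join $p_2p_5$, $p_3p_4$, $p'_2p'_3$ and $p_4'p_5'$. The regions are connected in the groups $\{r,y,r'\}$, $\{x_1,x_2\}$, $\{x\}$, $\{y_1\}$ and $\{y_2\}$.
\item The third case is the mirror image of the second.
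\end{itemize}
This proves~\eqref{eq:gate}. For the converse, suppose by symmetry that $h(r)=h(y)$. The heights are constant on each group of the second case, so they define directions on its four curves.
\end{proof}

By a \emph{constraint graph} we mean a plane bipartite graph with two kinds of vertices, \emph{nodes} and four-valent \emph{gates}. The edges at each gate are labelled $r,x,r',y$ in cyclic order, and some nodes have extra edges going to the real line. We turn it into a circuit by thickening each node, together with its edges, into a thin region bounded by wires and attached to the corresponding ports. In a configuration, each node has a height, and~\eqref{eq:gate} holds at each gate.

We recall the problem \emph{planar monotone rectilinear 3-SAT}, which is $\mathrm{NP}$-complete by a theorem of de Berg and Khosravi \cite{dBK}. An instance is a conjunction of clauses with at most three literals, each clause having only positive or only negative literals, together with a drawing without crossings of the following kind. The variables are disjoint segments of a horizontal line. Each clause is a horizontal segment, joined to its variables by vertical segments, which we call \emph{stems}. The positive clauses lie above the variables and the negative ones below. By doubling stems, we may assume that every clause has exactly three.

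\begin{prop}\label{prop:sat}
From an instance $\varphi$ of planar monotone rectilinear 3-SAT, one can construct in polynomial time a circuit $\Ci$ such that $Z(\Ci)\neq0$ if and only if $\varphi$ is satisfiable.
\end{prop}
\begin{proof}
Let $M$ be the number of clauses. Draw $\varphi$ in a rectangle, and add horizontal lines $L_k$ for $-M\leq k\leq M+1$, numbered from bottom to top and running from one side of the rectangle to the other. Let $\Sigma_k$ be the strip between $L_k$ and $L_{k+1}$; the bottom and top strips are $\Sigma_{-M-1}$ and $\Sigma_{M+1}$. We arrange that the variables lie in $\Sigma_0$, and that the clauses lie in distinct strips $\Sigma_k$ with $0<|k|\leq M$. We identify the rectangle, minus a point of its boundary, with the upper half-plane.

We define a constraint graph. Put a gate at every crossing of a line with a stem, with $r,r'$ along the line and $x,y$ along the stem. The pieces into which the gates cut the lines and the stems are nodes, except that a variable and all the pieces of its stems in $\Sigma_0$ form a single node.

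Consider a clause in $\Sigma_k$, and let $z_1,z_2,z_3$ be the last pieces of its stems, from left to right. Let $\ell$ be a piece of line facing the clause on the side away from the variables. It belongs to $L_{k+1}$ if the clause is positive and to $L_k$ if it is negative. Replace the clause by a new node $m$ and two gates, with ports
\[
(r,x,y)=(m,z_1,z_2)\qquad\text{and}\qquad(r,x,y)=(\ell,m,z_3).
\]
Attach a new node of degree one to the port $r'$ of each of them. These gates form a binary tree rooted at $\ell$, so this can be done inside $\Sigma_k$ without crossings.

Let $\Ci$ be the circuit of this constraint graph. We prescribe the directions of the wires at the boundary so that the height is $k$ at the two ends of $L_k$, and $k+\frac12$ on the rest of the boundary in $\Sigma_k$.

Suppose that $\Ci$ has a configuration. Since $h(r)=h(r')$ at each gate, all the pieces of $L_k$ have height $k$. Consider a positive clause in $\Sigma_k$. Its two gates show that one of $z_1,z_2,z_3$ has height $k+1$. Follow this stem downwards. If its piece in $\Sigma_j$ has height $j+1$, with $j\geq1$, then~\eqref{eq:gate} at the crossing with $L_j$ forces its piece in $\Sigma_{j-1}$ to have height $j$. So the variable at the end of the stem has height $1$. Likewise, a negative clause in $\Sigma_k$ has a stem whose last piece has height $k$. Following it upwards, we find that its piece in $\Sigma_j$ has height $j$ for every $j$ with $k\leq j\leq0$, so its variable has height $0$. Declaring a variable true exactly when its height is $1$, we satisfy $\varphi$.

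Conversely, take a satisfying assignment, with values in $\{0,1\}$. Give the height $k$ to the pieces of $L_k$. If a variable has the value $\xi$, give the height $j+\xi$ to the pieces of its stems in $\Sigma_j$, and the height $\xi$ to its own node. For each clause, let $h(m)$ be the maximum of $h(z_1)$ and $h(z_2)$ if the clause is positive, and their minimum if it is negative. Give each node attached to a port $r'$ of a clause gate the height of the opposite port. Every region which is not a node lies in a single strip $\Sigma_j$, and we give it the height $j+\frac12$.

The nodes bordering such a region have height $j$ or $j+1$, so these heights define directions on the wires, and they are the prescribed ones at the boundary. At a crossing with $L_j$, the two pieces of the stem have heights $j-1+\xi$ and $j+\xi$, one of which is $j$. Thus~\eqref{eq:gate} holds there. It holds at the gates of each clause by the choice of $h(m)$ and because the clause is satisfied. At every gate, $x_1$ and $x_2$ lie in the same strip, and so do $y_1$ and $y_2$. By lemma~\ref{lem:gate}, the heights come from a configuration.
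\end{proof}

\subsection{Proof of the key lemma}\label{sec:proof}

We first show that the web-tangles send dual canonical vectors to dual canonical vectors, possibly modulo a submodule. The following observation then identifies the labels.

\begin{lem}\label{lem:labels}
Let $F$ be a free module with two bases $(x_i)$ and $(y_i)$, indexed by a finite totally ordered set, such that $y_i-x_i$ is a combination of the $x_j$ with $j<i$. Let $F'$, $(x'_i)$ and $(y'_i)$ be data of the same kind. Suppose that an injective linear map $f\colon F\to F'$ satisfies $f(x_i)=x'_{\alpha(i)}$ and $f(y_i)=y'_{\beta(i)}$ for all $i$. Then $\alpha=\beta$.
\end{lem}
\begin{proof}
Both $\alpha$ and $\beta$ are injective. Applying $f$ to the expansion of $y_i$, we see that $x'_{\alpha(i)}$ has coefficient $1$ in $y'_{\beta(i)}$. So $\alpha(i)\leq\beta(i)$. Exchanging the two bases gives the opposite inequality.
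\end{proof}

\begin{lem}\label{lem:gram}
If $t$ is an insertion, a fork or a handle, then $[t]^{\mathsf T}[t]$ has entries in $\ZZ[q]$ and is the identity modulo $q$.
\end{lem}
\begin{proof}
We use~\eqref{eq:gram}. For an insertion, the claim is proposition~\ref{prop:robert}. For a fork we obtain $q[2]\,\id=(1+q^2)\,\id$.

For even $m$, let $\Lambda_m$ be the web-tangle made of a path joining two upper points, a path joining two lower points, and $m$ rungs between the two paths. For a handle we have $\bar tt=\Lambda_6$. Smooth the leftmost square of $\Lambda_m$. One smoothing is $\Lambda_{m-2}$, and the other one becomes the identity after the removal of $m-2$ digons. Hence $\Lambda_m=\Lambda_{m-2}+[2]^{m-2}\,\id$, and
\[
[t]^{\mathsf T}[t]=q^4\bigl(1+[2]^2+[2]^4\bigr)\id+q^4[\Lambda_0].
\]
The first term is the identity modulo $q$. By~\eqref{eq:arc}, the entries of $[\Lambda_0]$ lie in $q^{-2}\NN[q]$, so the second term vanishes modulo $q$.
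\end{proof}

\begin{proof}[Proof of the key lemma, part (1)]
Insertions and forks create no face with fewer than six sides. A handle closes at most one new face, and this face contains its six vertices. So $tw$ is non-elliptic.

The entries of $[t]$ lie in $\NN[q,q^{-1}]$. By lemma~\ref{lem:gram}, the sum of the squares of the entries of a column lies in $1+q\ZZ[q]$. Therefore all the entries lie in $\NN[q]$, and each column is congruent to a single basis vector modulo $q$. It follows that $t\,b_w$ has its coordinates in $\ZZ[q]$ and is congruent to a single basis vector modulo $q$. It is symmetric, so by lemma~\ref{lem:test} it belongs to the dual canonical basis. The map $[t]$ is injective by lemma~\ref{lem:gram}. Hence lemma~\ref{lem:labels} gives $t\,b_w=b_{tw}$.
\end{proof}

\begin{proof}[Proof of the key lemma, part (2)]
The web-tangle $H$ maps $S^\epsilon$ to $S^{\epsilon'}$, where $\epsilon'$ is obtained from $\epsilon$ by exchanging two consecutive opposite signs. Call a non-elliptic web \emph{capped} if these two points are joined by an arc. Let $C\subset S^\epsilon$ and $C'\subset S^{\epsilon'}$ be the submodules spanned by the capped webs. They are the images of the insertions of an arc. By part (1), they are also spanned by the $b_u$ with $u$ capped.

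By~\eqref{eq:arc} and part (1), if $u$ is capped then $J_u$ has the entries $(1,-1)$ at the two points. The converse holds too. Indeed, these two entries have opposite weights, so deleting them from a dominant state gives a dominant state $J_{u'}$, and $u$ is obtained from $u'$ by inserting an arc.

The digon relation gives $HC\subset C'$. The square relation shows that $H$, followed by the web-tangle $H$ with the opposite orientations, is the identity modulo $C$, and similarly in the other order. So $H$ induces an isomorphism
\[
f\colon S^\epsilon/C\longrightarrow S^{\epsilon'}/C'.
\]
Each of these quotients has two bases, the webs $u$ and the vectors $b_u$ with $u$ not capped, and they are related as in lemma~\ref{lem:labels}. We check that $f$ preserves both. Let $u$ be a non-elliptic $\epsilon$-web which is not capped.

The web $Hu$ has at most one new face, and this face is not a digon. If it is not a square, then $Hu$ is non-elliptic and not capped. If it is a square, then $u=Hu'$ for a non-elliptic web $u'$, which is not capped since $u$ has no digon. In this case $Hu=u'$ modulo $C'$. So $f$ sends the first basis to the first basis.

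In~\eqref{eq:H}, the only negative power of $q$ occurs in the image of $e_{1,-1}$. The coordinates of $b_u$ at the states with entries $(1,-1)$ lie in $q\ZZ[q]$, because $u$ is not capped. Hence $Hb_u$ has its coordinates in $\ZZ[q]$. Moreover, \eqref{eq:H} shows that, modulo $q$, it is a single basis vector whose two entries are different from $(1,-1)$, plus an integer combination of basis vectors with entries $(1,-1)$. By lemma~\ref{lem:test}, $Hb_u$ is a single dual canonical vector with a non-capped label, plus an element of $C'$. So $f$ sends the second basis to the second basis.

Now suppose that $Hw$ is non-elliptic. Then $w$ is not capped, and lemma~\ref{lem:labels} gives $Hb_w=b_{Hw}$ modulo $C'$. By~\eqref{eq:arc}, the elements of $C'$ vanish at all the states with $j+k\neq0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Vertigan \cite{Ver} proved that evaluating the Tutte polynomial of planar graphs at a fixed rational point $(X,Y)$ is $\#\mathrm P$-hard, unless $(X-1)(Y-1)\in\{1,2\}$ or $(X,Y)=\pm(1,1)$. The point $(2,5)$ is not among these exceptions, and the Tutte polynomial is multiplicative over connected components. So (1) follows from proposition~\ref{prop:tutte}. Statement (2) follows from propositions~\ref{prop:sat} and~\ref{prop:simulation}.

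To make all the signs positive, apply a fork at each negative point of $w$, and replace the entry of $J$ at this point by the pair $(j,k)$ with $j>k$ of which it is the sum. By~\eqref{eq:fork} and part (1) of the key lemma, this does not change $d_{w,J}$. Finally, $J_w$ is computed from $w$ in polynomial time, so both reductions can output $J_w$ in place of $w$.
\end{proof}

\end{document}
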